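\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Wr}{\operatorname{Wr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{Formulas for the classes of nonregular Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Insko, Tymoczko, and Woo computed the cohomology class and the $K$-class of the Hessenberg variety of a regular operator $X$ and a Hessenberg function $h$. For other operators the variety is often too large for their formula to apply. We give a formula for the cohomology class for every operator $X$ when $h$ imposes a single condition $XF_p\subseteq F_q$, and for the $K$-class when $X$ is also diagonalizable. For every $h$, we give a formula for the cohomology class when $X$ has a quadratic minimal polynomial, and formulas for both classes when $X$ is the direct sum of a regular and a scalar operator.
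\end{abstract}

\maketitle

Let $\kk$ be an algebraically closed field of any characteristic, let $V=\kk^n$, and identify the variety of complete flags in $V$ with $G/B$, where $G=GL_n(\kk)$ and $B$ is upper triangular. A {\em Hessenberg function} is a nondecreasing map $h$ from $\{1,\ldots,n\}$ to itself with $h(i)\geq i$. For an operator $X$ on $V$, the {\em Hessenberg variety} $\Y_{X,h}\subseteq G/B$ is the subscheme on which the maps $F_i\to V/F_{h(i)}$ induced by $X$ vanish. Its $K$-class is the class of its structure sheaf. Its cohomology class $[\Y_{X,h}]$ is the sum, with multiplicities, of the classes of its components of largest dimension. Cohomology will always mean the Chow ring.

Anderson and Tymoczko found the cohomology class for regular $X$~\cite{AT}. Insko, Tymoczko, and Woo expressed both classes, for regular $X$ and every $h$, by substitution into Schubert and Grothendieck polynomials~\cite{ITW}, and Abe, Fujita, and Zeng gave a product formula~\cite{AFZ}. As noted in~\cite{ITW}, the formulas persist whenever $\Y_{X,h}$ has the expected dimension $\sum_i(h(i)-i)$. Gagnon, Woo, and Zhuang recently verified this condition for subregular $X$ and $h=(2,3,\ldots,n,n)$~\cite{GWZ}.

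Less is known when the dimension is larger. Goldin and Precup treated operators that differ from a scalar in rank one~\cite{GP1,GP2}. Can, Precup, Shareshian, and U\u{g}urlu treated irreducible Hessenberg varieties of diagonalizable operators with two eigenvalues~\cite{CPSU}. Define the {\em type} of $X$ to be the partition $\lambda$ whose parts are the degrees of the invariant factors of $X$. Harada, Precup, and Robichaux proved over $\mathbb{C}$ that $\dim\Y_{X,h}$ depends only on $\lambda$ and $h$~\cite{HPR}.

In this paper we give formulas that require neither regularity nor the expected dimension. Let $\mu=(\mu_1,\ldots,\mu_l)$ be the partition conjugate to $\lambda$. For diagonalizable $X$, it lists the dimensions of the eigenspaces. Put $y_i=[F_i/F_{i-1}]$ and $x_i=-c_1(F_i/F_{i-1})$. Let $\mathfrak{S}_w(x)$ and $\mathfrak{G}_w(y)$ be the Schubert and Grothendieck polynomials representing $\overline{B^-wB/B}$. Let $\partial_w$ and $\overline\partial_w$ be the compositions, along a reduced word for $w$, of the operators
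$$\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad \overline\partial_if=\frac{y_i\,s_if-y_{i+1}f}{y_i-y_{i+1}}.$$

Suppose $\theta=(\theta^1,\ldots,\theta^m)$ is a list of vectors in $\mathbb{N}^l$ with sum $\mu$. Divide the values $1,\ldots,n$ into intervals of lengths $\mu_1,\ldots,\mu_l$, and the positions into intervals of lengths $|\theta^1|,\ldots,|\theta^m|$. Let $u$ and $v$ be the shortest and longest permutations that have $\theta^t_a$ values from the $a$-th interval in the $t$-th interval of positions. We set
$$\mathfrak{S}^\theta=\mathfrak{S}_u\mathfrak{S}_{w_0v},\qquad \mathfrak{G}^\theta=\mathfrak{G}_u\mathfrak{G}_{w_0v}.$$

Our main theorem allows an arbitrary operator. Fix $1\leq p\leq q<n$ and define $e\in\mathbb{N}^l$ by $e_a=\max(\mu_a-q+p,0)$. Call $(\alpha,\beta)\in\mathbb{N}^l\times\mathbb{N}^l$ {\em admissible} if $\alpha+\beta\leq\mu$ entrywise, $|\alpha|\leq p$, and $|\beta|\leq n-q$. To an admissible pair we attach
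\begin{itemize}
\item the list $\theta=(\alpha,\ \mu-\alpha-\beta,\ \beta)$;
\item the set $\Gamma=\{(i,j)\mid |\alpha|<i\leq p,\ q<j\leq n-|\beta|\}$;
\item the permutation $w$ that begins with $p-|\alpha|+1,\ldots,p$, ends with $q+1,\ldots,q+|\beta|$, and has its other entries in increasing order.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $h(i)=q$ for $i\leq p$ and $h(i)=n$ for $i>p$. For every operator $X$,
$$[\Y_{X,h}]=\sum_{(\alpha,\beta)}\partial_w\Big(\mathfrak{S}^\theta\prod_{(i,j)\in\Gamma}(x_i-x_j)\Big),$$
where the sum is over the pairs that maximize $\alpha\cdot\beta$ among admissible pairs with $\alpha+\beta=e$. The codimension of $\Y_{X,h}$ is $p(n-q)$ minus this maximum.

If $X$ is diagonalizable, then $\Y_{X,h}$ is reduced and
$$[\OO_{\Y_{X,h}}]=\sum_{(\alpha,\beta)}(-1)^{|\alpha|+|\beta|-|e|}\;\overline\partial_w\Big(\mathfrak{G}^\theta\prod_{(i,j)\in\Gamma}(1-y_i/y_j)\Big).$$
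This sum is over the admissible pairs such that, for each $a$, either $\alpha_a+\beta_a=e_a$, or else $\alpha_a+\beta_a=e_a+1$ with $\alpha_a,\beta_a\geq1$.
\end{theorem}

The maximum is zero exactly when $e_1\leq1$. So for this $h$, the formulas of~\cite{ITW} hold if and only if every eigenspace of $X$ has dimension at most $q-p+1$.

The next two theorems allow an arbitrary Hessenberg function. For $\mu=(\mu_1,\mu_2)$, a {\em clan} $\gamma$ is a partition of $\{1,\ldots,n\}$ into pairs and singletons, in which each pair is labeled $(1,1)$, each singleton is labeled $(1,0)$ or $(0,1)$, and the labels add up to $\mu$. It is an {\em $h$-clan} if $j\leq h(i)$ for each of its pairs $i<j$. Order the blocks by their least elements. Let $\theta(\gamma)$ be the list of labels, and let $w(\gamma)$ be the permutation obtained by writing out the blocks, each in increasing order. The {\em weight} of $\gamma$ is $\ell(w(\gamma))$ plus the number of pairs.

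\begin{theorem}\label{thm:quadratic}
Suppose the minimal polynomial of $X$ has degree two. For every $h$,
$$[\Y_{X,h}]=\sum_\gamma\partial_{w(\gamma)}\mathfrak{S}^{\theta(\gamma)},$$
where the sum is over the $h$-clans of largest weight.
\end{theorem}

The type of $X$ is a hook exactly when $X$ is the direct sum of a regular and a scalar operator. Write $\Wr_c(f_1,\ldots,f_r)$ for the determinant whose $(b,j)$-th entry is the coefficient of $(t-c)^{j-1}$ in the Taylor expansion of $f_b(t)$. Put
$$\varphi_i(t)=\prod_{j<i}(t+x_j)\prod_{j>h(i)}(-t-x_j),\qquad \psi_i(t)=y_i\prod_{j<i}(1-y_j/t)\prod_{j>h(i)}(1-t/y_j).$$

\begin{theorem}\label{thm:hook}
Suppose $X$ has type $(r+1,1^{n-r-1})$. For every $h$,
$$[\OO_{\Y_{X,h}}]=\sum_{i_1<\cdots<i_r}\Wr_1(\psi_{i_1},\,t\psi_{i_2},\ldots,t^{r-1}\psi_{i_r}).$$
Moreover $[\Y_{X,h}]=\sum\Wr_0(\varphi_{i_1},\ldots,\varphi_{i_r})$, where the sum is over the sequences $i_1<\cdots<i_r$ that maximize $\sum_b(h(i_b)-i_b)$.
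\end{theorem}

Regular operators are the case $r=n-1$, and the operators of Goldin and Precup are the case $r=1$. We do not obtain a formula when $X$ and $h$ are both arbitrary. Theorem~\ref{thm:quadratic}, and Theorem~\ref{thm:main} for nondiagonalizable $X$, give only the cohomology class.

\begin{example}
Let $h=(2,3,4,4)$. Theorem~\ref{thm:hook} gives the class $(x_1-x_3)(x_1-x_4)(x_2-x_4)$ in type $(3,1)$, and $x_1x_2-x_1x_4+x_3x_4$ in type $(2,1,1)$. In type $(2,2)$ the only $h$-clan of largest weight is $\{1,2\},\{3,4\}$, and the class is $(x_1+x_2)^2$.

Next let $n=9$ and $(p,q)=(4,5)$, and let $X$ have type $(3,3,3)$. The maximum in Theorem~\ref{thm:main} is attained only at $\alpha=\beta=(1,1,1)$, so
$$[\Y_{X,h}]=\partial_{234159678}\big((x_4-x_6)\,\mathfrak{S}_{147258369}^2\big).$$
The codimension is $13$, whereas for regular $X$ it is $16$.
\end{example}

\section{Schubert varieties and divided differences}

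This section collects standard facts about flag varieties. If $Z\subseteq G/B$ is a subvariety, then $\partial_w[Z]$ is the pushforward under the second projection of the class of
\begin{equation}\label{eq:sweep}
\{(gB,g'B)\mid gB\in Z,\ g^{-1}g'\in\overline{Bw^{-1}B}\}.
\end{equation}
Suppose $B\subseteq P\subseteq Q$ are parabolic subgroups and $w$ is the longest minimal coset representative in $W_Q/W_P$. On classes pulled back from $G/P$, the operators $\partial_w$ and $\overline\partial_w$ compute pushforward to $G/Q$.

Let $X$ be diagonal, with eigenspaces $V_1,\ldots,V_l$ of dimensions $\mu_1,\ldots,\mu_l$ spanned by consecutive basis vectors. Given $\theta$, put $d_t=|\theta^1|+\cdots+|\theta^t|$. Let $R^\theta$ be the smooth irreducible variety of flags for which each $F_{d_t}$ is $X$-stable and $\dim(F_{d_t}\cap V_a)=\theta^1_a+\cdots+\theta^t_a$.

\begin{lemma}\label{lem:richardson}
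The classes of $R^\theta$ are $\mathfrak{S}^\theta$ and $\mathfrak{G}^\theta$.
\end{lemma}

\begin{proof}
The Schubert variety $\overline{BvB/B}$ is given by lower bounds on the dimensions of $F_{d_t}\cap(V_1+\cdots+V_a)$. Likewise $\overline{B^-uB/B}$ is given by lower bounds on the dimensions of $F_{d_t}\cap(V_{a+1}+\cdots+V_l)$. Corresponding bounds add up to $d_t$, so the intersection is $R^\theta$. Opposite Schubert varieties are Cohen--Macaulay, and their intersection is proper and reduced~\cite{BL}. Hence the classes multiply.
\end{proof}

\begin{lemma}\label{lem:wronskian}
Let $\mathcal{T}_1,\ldots,\mathcal{T}_r$ be the successive quotients of the tautological flag on the variety of complete flags in $\kk^r$. For Laurent polynomials (respectively polynomials) $f_b$,
$$\chi\Big(\prod_bf_b([\mathcal{T}_b])\Big)=\Wr_1(f_1,tf_2,\ldots,t^{r-1}f_r),\qquad \int\prod_bf_b(c_1\mathcal{T}_b)=\Wr_0(f_1,\ldots,f_r).$$
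\end{lemma}

\begin{proof}
By localization, the equivariant versions of the left sides are $\det(t_j^{b-1}f_b(t_j))$ and $\det(f_b(t_j))$, each divided by $\prod_{i<j}(t_j-t_i)$. Specialize all the $t_j$ to $1$ (respectively $0$).
\end{proof}

Call a variety {\em locally Schubert} if locally, after multiplying by an affine space, it is an open subset of a Schubert variety. Such a variety is Cohen--Macaulay.

\begin{lemma}\label{lem:rational}
If $Z$ is locally Schubert, $Z'$ is smooth, and $\pi:Z'\to Z$ is proper and birational, then $R\pi_*\OO_{Z'}=\OO_Z$.
\end{lemma}

\begin{proof}
This holds for Bott--Samelson resolutions~\cite[Theorem 3.3.4]{BK}. By~\cite[Theorem 1]{CR}, smooth varieties that are properly birational over a base have the same higher direct images of the structure sheaf.
\end{proof}

\section{Comparing an operator to its nilpotent degeneration}

In this section flags may be partial. Fix a variety $\mathcal{F}$ of flags in $V$ and a list of conditions $XF_i\subseteq F_j$ with $i\leq j$. Write $Y_X\subseteq\mathcal{F}$ for the subscheme they define. For a family of operators $X_s$ parametrized by an affine space $S$, write $\YY\subseteq\mathcal{F}\times S$ for the total scheme.

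The {\em standard family} of type $\lambda$ has $S=\mathbb{A}^l$, and $X_s$ is multiplication by $z$ on
$$\bigoplus_t\kk[z]/(\chi_t),\qquad \chi_t=\prod_{a\leq\lambda_t}(z-s_a),$$
written in the monomial bases. It contains a conjugate of every operator of type $\lambda$. Its general member is diagonalizable and $X_0$ is nilpotent. All its members have centralizers of dimension $\sum_{t,t'}\min(\lambda_t,\lambda_{t'})=\sum_a\mu_a^2$.

\begin{lemma}\label{lem:specialize}
In the standard family, $\dim Y_{X_s}\leq\dim Y_{X_0}$. Suppose $\YY\to S$ is flat at a general point of each top-dimensional component of $Y_{X_0}$. Then all the $Y_{X_s}$ have the same dimension and cohomology class.
\end{lemma}

\begin{proof}
For $c\neq0$, rescaling $z$ conjugates $X_{cs}$ to $cX_s$, so $Y_{X_{cs}}$ is a translate of $Y_{X_s}$. The flat limit as $c\to0$ is a closed subscheme of $Y_{X_0}$ with the dimension and class of $Y_{X_s}$. It agrees with $Y_{X_0}$ wherever $\YY\to S$ is flat.
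\end{proof}

We will check flatness one summand at a time. The following proposition is modeled on the canonical decomposition of components of module varieties~\cite{CBS}.

\begin{proposition}\label{prop:slice}
Let $X_s$ be a family of operators that preserve a decomposition $V=V^1\oplus\cdots\oplus V^m$ and have centralizers of constant dimension. Let $F\in Y_{X_0}$ be a direct sum of flags $F^t$ in the $V^t$. Let $\YY^t$ be the total scheme defined by the same conditions on flags in $V^t$ with the dimensions of $F^t$.

Suppose that the orbits of the centralizer $Z_G(X_0)$ on $Y_{X_0}$ have constant dimension near $F$. Then $\YY$ at $(F,0)$ is \'etale locally isomorphic, over $S$, to
$$\mathbb{A}^N\times\YY^1\times_S\cdots\times_S\YY^m$$
at the corresponding point, for some $N$.
\end{proposition}

\begin{proof}
Let $T$ be the torus that scales the summands. Near $(F,0)$, the fixed scheme $\YY^T$ is the fiber product of the $\YY^t$.

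A tangent vector to $Y_{X_0}$ at $F$ of nonzero weight is represented by some $\phi\in\Hom(V^t,V^{t'})$, with $t\neq t'$, such that $[X_0,\phi]F_i\subseteq F_j$ for each of our conditions. Since
$$(1+c\phi)^{-1}X_0(1+c\phi)=X_0+c[X_0,\phi],$$
the whole curve $(1+c\phi)F$ lies in $Y_{X_0}$. Its points with $c\neq0$ form one $T$-orbit, so they lie in one $Z_G(X_0)$-orbit. That orbit has $F$ in its closure, and hence contains $F$ by the hypothesis on dimensions. The orbit map is separable, because the stabilizer is open in a linear space. Thus our tangent vector is also represented by an operator commuting with $X_0$.

Choose such operators $\phi_1,\ldots,\phi_N$ representing a basis for the sum of the nonzero weight spaces in the tangent space of $Y_{X_0}$. The centralizers in $\End(V)$ form a vector bundle over $S$, so the $\phi_i$ extend to operators $\phi_i(s)$ commuting with $X_s$. Identify an open cell around $F$ equivariantly with the tangent space of $\mathcal{F}$, and let $\Sigma$ be a $T$-stable complement to the span of our basis. The map
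$$\mathbb{A}^N\times\Sigma\times S\dashrightarrow\mathcal{F}\times S,\qquad (c,F',s)\mapsto\Big(\big(1+\sum_ic_i\phi_i(s)\big)F',\ s\Big)$$
is \'etale at $(0,F,0)$. It pulls $\YY$ back to $\mathbb{A}^N\times\YY'$, where $\YY'=\YY\cap(\Sigma\times S)$. The torus acts trivially on the tangent space of $\YY'$ at $(F,0)$, and therefore on the completed local ring. Since $\Sigma$ contains the zero weight space, $\YY'=\YY^T$ near this point.
\end{proof}

The hypothesis on orbits holds at a general point of each component of $Y_{X_0}$. In the standard family, the Krull--Schmidt theorem shows that any $X_0$-stable decomposition of $V$ is $Z_G(X_0)$-conjugate to one obtained by grouping the summands $\kk[z]/(\chi_t)$. So in applying the proposition to that family we only need to decompose $(V,X_0,F)$.

\section{Quadratic operators and clans}

After adding a scalar to $X$, we may assume in Theorem~\ref{thm:quadratic} that $X^2=bX$. The next lemma is a form of the known classifications of orbits in this setting~\cite{Yam,BR}. We include a proof that works in every characteristic.

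\begin{lemma}\label{lem:quadsplit}
Suppose $X^2=bX$, and let $F$ be a complete flag. Then $(V,X,F)$ is a direct sum of lines and of planes on which $X$ is not scalar. If $b\neq0$, we can arrange that the line induced by $F$ in each plane is not an eigenline.
\end{lemma}

\begin{proof}
By induction it suffices to find a projection $\pi$ onto such a line or plane $U$ that commutes with $X$ and preserves every $F_i$. Let $v$ span $F_1$.

If $Xv\notin F_1$, put $U=\langle v,Xv\rangle$ and let $j$ be minimal with $U\subseteq F_j$. Choose $\phi\in V^*$ with $\phi(F_{j-1})=0$ and $\phi(Xv)=1$, and set $\pi(\xi)=\phi(X\xi)v+\phi(\xi)(X-b)v$.

If $b=0$ and $v\in XV$, let $j$ be minimal such that $v=Xu$ for some $u\in F_j$, and put $U=\langle u,v\rangle$. Since $U\cap XF_{j-1}=0$, there is $\phi\in V^*$ that kills $u$ and $XF_{j-1}$ and has $\phi(v)=1$. Set $\pi(\xi)=\phi(X\xi)u+\phi(\xi)v$.

In both cases $\pi$ commutes with $X$, is the identity on $U$, and sends $F_{j-1}$ into $F_1$. In the remaining case $F_1$ is $X$-stable and has an $X$-stable complement, and we project onto $F_1$.
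\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
On a plane where $X$ is not scalar, the Hessenberg conditions define either $\mathbb{P}^1$ or a divisor of degree two in $\mathbb{P}^1$. These schemes vary flatly with $X$, and they are reduced when $X$ is diagonalizable. By Lemma~\ref{lem:quadsplit}, Proposition~\ref{prop:slice}, and Lemma~\ref{lem:specialize}, we may therefore assume $X$ is diagonal. Applying Proposition~\ref{prop:slice} to the constant family then shows that every component of $\Y_{X,h}$ has multiplicity one.

It remains to identify the components and their classes. They are orbit closures of $Z_G(X)$, whose classes Wyser computed by divided differences~\cite{Wys}. We derive the form that we need.

Fix a clan $\gamma$, and let $i_t$ be the least element of its $t$-th block. Take $Z=R^{\theta(\gamma)}$ and $w=w(\gamma)$ in~\eqref{eq:sweep}. This variety has dimension $\binom{\mu_1}{2}+\binom{\mu_2}{2}$ plus the weight of $\gamma$. Consider its pairs $(E,F)$ in relative position exactly $w^{-1}$, and put $U_t=E_{d_t}$. The dimension of $F_i\cap U_t$ jumps when $i$ is in one of the first $t$ blocks, and $E$ and $F$ induce the same flag on each $U_t/U_{t-1}$.

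Restrict to the dense open set where the induced line in each two-dimensional $U_t/U_{t-1}$ is not an eigenline. Induction on $t$ gives $U_t=F_{i_t}+XF_{i_t}$. This recovers $E$ from $F$, so the projection is birational onto its image $\Omega_\gamma$. Hence $[\overline{\Omega_\gamma}]=\partial_{w(\gamma)}\mathfrak{S}^{\theta(\gamma)}$ by Lemma~\ref{lem:richardson}.

The sets $\Omega_\gamma$ are $Z_G(X)$-stable. They are disjoint, since $\gamma$ can be read from $F$ and the subspaces $F_i+XF_i$. A decomposition as in Lemma~\ref{lem:quadsplit} determines a clan $\gamma$ with $F\in\Omega_\gamma$, and flags giving the same clan are $Z_G(X)$-conjugate. So the $\Omega_\gamma$ are the orbits. Checking each summand shows that $\Omega_\gamma\subseteq\Y_{X,h}$ exactly when $\gamma$ is an $h$-clan.
\end{proof}

\section{Matrix Schubert varieties and operators of hook type}

The irreducible closed $B\times B$-stable subsets of $\End(V)$ are the matrix Schubert varieties. They are locally Schubert~\cite{Ful}, and an intersection of reduced $B\times B$-stable closed subschemes is reduced~\cite[Section 7]{Knu}. We use these facts to filter a structure sheaf by imposing one Pl\"ucker coordinate at a time, as in Hochster's treatment of Schubert varieties~\cite{Hoc}.

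Let $X$ be as in Theorem~\ref{thm:hook} and put $m=n-r$. After adding a scalar, $X$ lies in the smooth variety $\mathcal{M}$ of matrices of rank exactly $r$, which has dimension $n^2-m^2$. Let $H$ be the space of matrices $M$ with $M_{ji}=0$ for $j>h(i)$. For a closed subscheme $Z\subseteq\mathcal{M}$ stable under conjugation by $B$, put
$$\widehat Z=\{(gB,M)\mid g^{-1}Mg\in Z\}\subseteq G/B\times\mathcal{M}.$$
This is a locally trivial bundle over $G/B$ with fiber $Z$. Let $Z(X)$ be its fiber over $X\in\mathcal{M}$, so that $(H\cap\mathcal{M})(X)=\Y_{X,h}$.

For $I=\{i_1<\cdots<i_r\}$, let $Z_I$ be the closure in $\mathcal{M}$ of the set of matrices in $H$ whose pivot columns are $I$. Let $L_I$ be the vector space of pairs $(A,A')$ of $n\times r$ and $r\times n$ matrices with
\begin{equation}\label{eq:LI}
A_{jb}=0\ \text{ for } j>h(i_b),\qquad A'_{bj}=0\ \text{ for } j<i_b.
\end{equation}
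Pairs of matrices of rank $r$, modulo the upper triangular group $B_r$, parametrize a matrix $M=AA'\in\mathcal{M}$ together with a complete flag in $\im M$. In this flag bundle over $\mathcal{M}$, equations~\eqref{eq:LI} define a smooth irreducible closed subvariety $Q_I$.

Every product $AA'$ from $L_I$ lies in $H$. Conversely, suppose $M\in H$ has pivot columns $I$. Then $M=AA'$ with $A$ the matrix of pivot columns and $A'$ in reduced echelon form, and~\eqref{eq:LI} forces the flag to be the one spanned by the pivot columns. Thus $Q_I\to Z_I$ is proper and birational. In particular $Z_I$ is irreducible, so it is open in a matrix Schubert variety.

\begin{lemma}\label{lem:hookdim}
The scheme $Z_I(X)$ is nonempty, and $\widehat Z_I\to\mathcal{M}$ is flat along it. Its codimension in $G/B$ is $\sum_{i\in I}(n-1-h(i)+i)-\binom r2$.
\end{lemma}

\begin{proof}
The diagonal matrices in $\mathcal{M}$ supported on $I$ lie in $Z_I$, and their conjugates are dense in $\mathcal{M}$. So the proper map $\widehat Z_I\to\mathcal{M}$ is surjective.

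The nonleading coefficients of the characteristic polynomial of $A'A$ are $r$ homogeneous functions on $L_I$. Consider the $r$-dimensional subspace where $A_{i_b,b}=A'_{b,i_b}=c_b$ and all other entries vanish. There $A'A$ is diagonal with entries $c_b^2$, so our functions have no common zero except the origin. Their zero set in $L_I$ therefore has codimension $r$. By homogeneity, all their level sets have codimension at least $r$.

The preimage in $L_I$ of the conjugacy class of $X$ lies in one level set. Each fiber over a point of $Z_I$ has dimension at least $\dim B_r=\dim L_I-\dim Z_I$. Hence the conjugacy class meets $Z_I$ in dimension at most $\dim Z_I-r$. The centralizer of $X$ has dimension $m^2+r$, so
$$\dim Z_I(X)\leq\dim Z_I+m^2-\dim B=\dim\widehat Z_I-\dim\mathcal{M}.$$
Since $\widehat Z_I$ is Cohen--Macaulay and $\mathcal{M}$ is smooth, flatness follows. The codimension is the number of equations in~\eqref{eq:LI} minus $\binom r2$.
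\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
Let $\Delta_I$ be the $I$-th Pl\"ucker coordinate of the row space of $M$. It is a section of the line bundle $\mathcal{D}=\det(V/\ker M)$ on $\mathcal{M}$. Order the sets $I$ lexicographically, so the pivot set of $M$ is the first $I$ with $\Delta_I(M)\neq0$. The equations $\Delta_J=0$ for $J<I$ define a reduced union of Schubert varieties in the Grassmannian, and hence a reduced $B\times B$-stable subscheme of $\mathcal{M}$. Its intersection $D_I$ with $H$ is again reduced.

Let $I^+$ be the successor of $I$, with $D_{I^+}=\emptyset$ if $I$ is last. Since $D_I$ is reduced, the annihilator of $\Delta_I$ on $D_I$ is the ideal of $Z_I$. On $\widehat D_I$, the coordinate $\Delta_I$ becomes a map from $\mathcal{L}_I=\bigotimes_{i\in I}F_i/F_{i-1}$ to $\mathcal{D}$. We obtain exact sequences
$$0\to\mathcal{L}_I\otimes\mathcal{D}^{-1}\otimes\OO_{\widehat Z_I}\to\OO_{\widehat D_I}\to\OO_{\widehat D_{I^+}}\to0.$$
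By Lemma~\ref{lem:hookdim} and descending induction, all terms are flat over $\mathcal{M}$ along the fiber over $X$. So the sequences remain exact on that fiber, where $\mathcal{D}$ is trivial. Thus $\OO_{\Y_{X,h}}$ has a filtration with quotients $\mathcal{L}_I\otimes\OO_{Z_I(X)}$. Its $K$-class is the sum of the classes of these quotients. Its cohomology class is the sum of the $[Z_I(X)]$ of least codimension.

By Lemma~\ref{lem:rational}, both classes of $\widehat Z_I$ are pushed forward from the corresponding bundle with fiber $Q_I$. By~\eqref{eq:LI}, that bundle is the zero scheme of a regular section of a vector bundle filtered by the line bundles
$$\Hom(F_j/F_{j-1},\mathcal{T}_b)\ \ (j<i_b),\qquad \Hom(\mathcal{T}_b,F_j/F_{j-1})\ \ (j>h(i_b)).$$
Its classes are the Koszul class and the top Chern class. By flatness, the classes of $Z_I(X)$ are the restrictions of those of $\widehat Z_I$. Restriction commutes with pushforward along the flag bundle, so Lemma~\ref{lem:wronskian} gives the stated determinants.
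\end{proof}

\section{Varieties of complexes and diagonalizable operators}\label{sec:complexes}

From now on $0\leq p\leq q\leq n$ and $k=q-p$. Let $Y_X$ be the scheme of two-step flags $F_p\subseteq F_q$ with $XF_p\subseteq F_q$. The ambient flag variety has dimension $k(n-k)+p(n-q)$, and the scheme in Theorem~\ref{thm:main} is the preimage of $Y_X$ in $G/B$. Choosing bases of $F_p$ and $F_q$ gives a $GL_p\times GL_q$-torsor over $Y_X$, namely
\begin{equation}\label{eq:torsor}
\mathcal{P}=\{(P,Q,f)\mid Q\text{ and }f\text{ are injective},\ fP=XfQ\},
\end{equation}
where $P,Q:\kk^p\to\kk^q$ and $f:\kk^q\to V$.

Let $C$ be the scheme of pairs $N:\kk^p\to\kk^q$ and $f:\kk^q\to\kk^m$ with $fN=0$. Let $C(i,j)$ be the subscheme defined by the minors expressing $\rank N\leq p-i$ and $\rank f\leq m-j$. It is empty if $i>p$ or $j>m$. Put $\epsilon=\max(m-k,0)$. De Concini and Strickland proved that $C$ is reduced, and that each nonempty $C(i,j)$ with $i+j\geq\epsilon$ is reduced and irreducible~\cite{DS}. These varieties are locally Schubert~\cite{LM}. If $m\leq k$, then $C=C(0,0)$ has codimension $pm$.

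Let $\widetilde C(i,j)$ parametrize a point of $C$ together with an $i$-dimensional subspace of $\ker N$ and a subspace of codimension $j$ containing $\im f$.

\begin{lemma}\label{lem:complexes}
The signed restriction maps give an exact sequence
$$0\to\OO_C\to\bigoplus_{i+j=\epsilon}\OO_{C(i,j)}\to\bigoplus_{\substack{i+j=\epsilon+1\\ i,j\geq1}}\OO_{C(i,j)}\to0.$$
For $i+j\geq\epsilon$, the map $\pi:\widetilde C(i,j)\to C(i,j)$ is birational and $R\pi_*\OO=\OO$.
\end{lemma}

\begin{proof}
The scheme $C$ is the reduced union of the $C(i,\epsilon-i)$. The union of those with $i<i_0$ satisfies the rank condition $\rank f\leq m-(\epsilon-i_0+1)$ and contains $C(i_0,\epsilon-i_0+1)$. Hence it meets $C(i_0,\epsilon-i_0)$ in exactly this scheme. The exact sequence follows by attaching one component at a time.

The variety $\widetilde C(i,j)$ is a bundle over a product of Grassmannians whose fiber is an irreducible variety of complexes, so it is locally Schubert. Choosing also a $(p-i)$-dimensional subspace between $\im N$ and $\ker f$ gives a vector bundle over a product of three Grassmannians. This smooth variety is proper and birational over both $\widetilde C(i,j)$ and $C(i,j)$. Apply Lemma~\ref{lem:rational} to both maps.
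\end{proof}

Now let $X$ be diagonal, with eigenvalues $s_a$ and eigenspaces $V_a$. Write $f=(f_a)$ and $N_a=P-s_aQ$. The equation in~\eqref{eq:torsor} says that $f_aN_a=0$ for all $a$. Let $C_a$ be the scheme $C$ for $m=\mu_a$. The $N_a$ all lie in one pencil, but the next proposition shows that locally they behave as independent matrices.

\begin{proposition}\label{prop:product}
The map
$$\mathcal{P}\times(GL_p\times GL_q)^l\to\prod_aC_a,\qquad (P,Q,f,(g_a,g'_a))\mapsto\big(g'_aN_ag_a,\ f_a(g'_a)^{-1}\big)_a$$
is smooth.
\end{proposition}

\begin{proof}
The map is the base change of the map given by the same formula between the ambient smooth varieties. It suffices to show that the differential of the latter is surjective at points of $\mathcal{P}$, with all $g_a$ and $g_a'$ equal to the identity.

The $f_a$ vary freely. The normal space to the $GL_p\times GL_q$-orbit of $N_a$ is $\Hom(\ker N_a,\coker N_a)$, so we need variations of $P$ to surject onto the direct sum of these spaces. Since $fN_a=(X-s_a)fQ$, the injection $fQ$ carries $\ker N_a$ into $V_a$. The subspaces $\ker N_a$ are therefore linearly independent, and a variation of $P$ can be prescribed arbitrarily on each of them.
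\end{proof}

\begin{proposition}\label{prop:diagonal}
Theorem~\ref{thm:main} holds for diagonalizable $X$.
\end{proposition}

\begin{proof}
Let $Z_{\alpha\beta}\subseteq Y_X$ be the subscheme where, for each $a$, the map $X-s_a:F_p\to F_q$ has rank at most $p-\alpha_a$ and the projection $F_q\to V_a$ has rank at most $\mu_a-\beta_a$. Let $\widetilde Z_{\alpha\beta}$ parametrize a point of $Y_X$ together with subspaces $U_a,U'_a\subseteq V_a$, of dimension $\alpha_a$ and codimension $\beta_a$ respectively, such that
$$U=\bigoplus_aU_a\subseteq F_p\subseteq F_q\subseteq U'=\bigoplus_aU'_a.$$
Both schemes are empty unless $(\alpha,\beta)$ is admissible. On the smooth cover $\mathcal{P}\times(GL_p\times GL_q)^l$ of $Y_X$, they become the pullbacks of $\prod_aC_a(\alpha_a,\beta_a)$ and $\prod_a\widetilde C_a(\alpha_a,\beta_a)$.

By Proposition~\ref{prop:product} and Lemma~\ref{lem:complexes}, $Y_X$ is the reduced union of the reduced schemes $Z_{\alpha\beta}$ with $\alpha+\beta=e$, and no two of these share a component. The tensor product over $a$ of the resolutions in Lemma~\ref{lem:complexes} gives
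$$[\OO_{Y_X}]=\sum(-1)^{|\alpha|+|\beta|-|e|}[\OO_{Z_{\alpha\beta}}],$$
summed over the pairs in the $K$-theory formula of Theorem~\ref{thm:main}. For these pairs, flat base change shows that both classes of $Z_{\alpha\beta}$ are pushed forward from $\widetilde Z_{\alpha\beta}$.

If every eigenspace of an operator has dimension at most $k$, then Proposition~\ref{prop:product} shows that $\mathcal{P}$ has codimension $pn$, so $Y_X$ has the expected dimension $k(n-k)$. This applies to the operator induced on $U'/U$, with $p,q,n$ changed accordingly. Hence the preimage of $\widetilde Z_{\alpha\beta}$ in $G/B$ is the zero scheme in $R^\theta$ of a regular section of $\Hom(F_p/U,U'/F_q)$. By Lemma~\ref{lem:richardson} its classes are
$$\mathfrak{S}^\theta\prod_{(i,j)\in\Gamma}(x_i-x_j)\qquad\text{and}\qquad\mathfrak{G}^\theta\prod_{(i,j)\in\Gamma}(1-y_i/y_j).$$
Forgetting $U$ and $U'$ applies $\partial_w$ and $\overline\partial_w$.

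Finally, suppose $(\alpha,\beta)$ is admissible with $\alpha+\beta=e$. The pairs $(U,U')$ form a variety of dimension $\alpha\cdot\beta+k|e|$. Over each pair, the fiber of $\widetilde Z_{\alpha\beta}$ is nonempty of dimension $k(n-|e|-k)$. Thus $Z_{\alpha\beta}$ has pure dimension $k(n-k)+\alpha\cdot\beta$, which gives the cohomology formula.
\end{proof}

\section{Nilpotent operators and the main theorem}

It remains to verify the hypothesis of Lemma~\ref{lem:specialize} for the schemes $Y_X$ of Section~\ref{sec:complexes}. We regard $V$ as a $\kk[z]$-module with $z$ acting by the given operator. We first describe the summands that will occur.

\begin{lemma}\label{lem:smoothpiece}
Let $X_s$ be any family, and let $(F_p,F_q)\in Y_{X_0}$. Suppose $F_p$ contains no eigenvector of $X_0$. Then $\YY\to S$ is smooth of relative dimension $k(n-k)$ at this point. If $F_q$ generates the module $V$, then $V$ can be generated by $k$ elements.
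\end{lemma}

\begin{proof}
Choose $(P,Q,f)$ as in~\eqref{eq:torsor}. By hypothesis $P-cQ$ is injective for every $c\in\kk$. So $P-zQ:\kk[z]^p\to\kk[z]^q$ is a split injection whose cokernel is free of rank $k$. Applying $\Hom_{\kk[z]}(-,V)$ shows that the linear map $f\mapsto fP-X_0fQ$ is surjective. This proves smoothness and gives the dimension. The map $f$ factors through the cokernel, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:flatpiece}
Let $\chi'$ and $\chi$ be monic polynomials over $\OO(S)$ with $\chi'\mid\chi$, and let $M=\OO(S)[z]/(\chi)\oplus\OO(S)[z]/(\chi')$. The scheme of $z$-stable subspaces $U$ of $M$ of a given dimension is flat over $S$ on the open set where $U$ and $M/U$ are cyclic.
\end{lemma}

\begin{proof}
For a point of this open set with values in a local ring $A$, we have $U\cong A[z]/(f)$ and $M_A/U\cong A[z]/(g)$, where $f$ and $g$ are the characteristic polynomials. Both divide $\chi$, and $fg=\chi\chi'$. Hence $f=\chi'f_1$ and $g=\chi'g_1$ with $f_1g_1=\chi/\chi'$.

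The scheme $S'$ of such monic factorizations, with fixed degrees, is finite and flat over $S$. Over $S'$, the kernel of $f$ on $M$ is the vector bundle $g_1\OO_{S'}[z]/(\chi)\oplus\OO_{S'}[z]/(\chi')$, compatibly with base change. Pairs consisting of a point $U$ of our open set and a generator of $U$ form an open subscheme of this vector bundle. That subscheme is flat over $S$, and it is smooth and surjective over our open set.
\end{proof}

\begin{lemma}\label{lem:split}
Let $X$ be nilpotent of type $\lambda$, and let $A\subseteq A'\subseteq V$ be submodules. Suppose $A'/A$ has at most $j$ Jordan blocks and has dimension $\lambda_1+\cdots+\lambda_j$. Then there is a decomposition of modules $V=V'\oplus V''$ with $A\subseteq V''$ and $A'=V'\oplus A$.
\end{lemma}

\begin{proof}
The type of a subquotient is contained in $\lambda$, so $A'/A$ has type $(\lambda_1,\ldots,\lambda_j)$. Lift a generator of a largest block to $v\in A'$. Then $\kk[z]v$ meets $A$ trivially, and it is free, hence injective, over $\kk[z]/(z^{\lambda_1})$. So there is a projection of modules $V\to\kk[z]v$ that kills $A$. Pass to its kernel and use induction on $j$.
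\end{proof}

For a partition $\nu$, put $n(\nu)=\sum_a\binom{\nu'_a}{2}$, where $\nu'$ is the conjugate. We use the following consequence of Hall's theorem~\cite[II.4.3]{Mac}. In a nilpotent module of type $\lambda$, the set of submodules of type $\nu$ with quotient of type $\kappa$ has dimension at most $n(\lambda)-n(\nu)-n(\kappa)$. It is empty unless the Schur function $s_\lambda$ occurs in $s_\nu s_\kappa$.

\begin{proposition}\label{prop:generic}
Let $X$ be nilpotent, and let $(F_p,F_q)$ be a general point of a top-dimensional component of $Y_X$. Then $(V,X,F_p,F_q)$ is a direct sum of pieces $(V^t,X,F^t_p,F^t_q)$, each satisfying one of the following conditions.
\begin{enumerate}
\item $F^t_p$ contains no eigenvector.
\item $F^t_p=F^t_q$, and both this submodule and its quotient are cyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
For any point of $Y_X$, let $U$ be the largest submodule in $F_p$, and let $U'$ be the submodule generated by $F_q$. Stratify $Y_X$ by the types $\nu,\rho,\kappa$ of $U$, $U'/U$, and $V/U'$. Lemma~\ref{lem:smoothpiece} applies to $U'/U$. So $\rho$ has at most $k$ parts, and the points with given $U$ and $U'$ form a set of dimension $k(|\rho|-k)$. Applying Hall's theorem twice, a nonempty stratum has dimension at most
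\begin{equation}\label{eq:stratum}
n(\lambda)-n(\nu)-n(\rho)-n(\kappa)+k(|\rho|-k),
\end{equation}
and $s_\mu$ occurs in $s_{\nu'}s_{\rho'}s_{\kappa'}$.

We can therefore write $\mu=\alpha+\tau+\beta$, where $\alpha,\tau,\beta$ are exponents of monomials in $s_{\nu'},s_{\rho'},s_{\kappa'}$ respectively. They satisfy $|\alpha|\leq p$, $|\beta|\leq n-q$, and $\tau_a\leq k$. The decreasing rearrangement of $\alpha$ is dominated by $\nu'$. Hence $\sum_a\binom{\alpha_a}{2}\leq n(\nu)$, with equality only if $\alpha$ is a rearrangement of $\nu'$. The same holds for $\tau$ and $\beta$. So~\eqref{eq:stratum} is at most
$$\Phi=\sum_a\big(\alpha_a\beta_a+\tau_a(\alpha_a+\beta_a+k)\big)-k^2.$$
Suppose $\tau_a<\min(\mu_a,k)$. Then one of $\alpha_a,\beta_a$ is positive, say $\alpha_a$. Moving a unit from $\alpha_a$ to $\tau_a$ preserves the three constraints and increases $\Phi$ by $\alpha_a-1+k-\tau_a>0$. Once $\tau_a=\min(\mu_a,k)$ for all $a$, we have $\alpha+\beta=e$ and $\Phi=k(n-k)+\alpha\cdot\beta$.

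By Proposition~\ref{prop:diagonal} and Lemma~\ref{lem:specialize}, $\dim Y_X$ is at least the maximum of these numbers. So all our inequalities are equalities for the stratum of the given general point. That is, $\rho=(\lambda_1,\ldots,\lambda_k)$, the vectors $\alpha$ and $\beta$ are rearrangements of $\nu'$ and $\kappa'$, and $\alpha\cdot\beta$ is maximal. Comparing with the pair obtained by moving a unit from $\alpha_a$ to $\beta_a$ and another from $\beta_b$ to $\alpha_b$ gives
\begin{equation}\label{eq:balanced}
(\alpha_a-\beta_a)-(\alpha_b-\beta_b)\leq2\qquad\text{whenever }\alpha_a\geq1\text{ and }\beta_b\geq1.
\end{equation}

Apply Lemma~\ref{lem:split} to $U\subseteq U'$. It splits off a piece of the first kind. In the complement $W$, both members of the flag equal $U$. The types of $W$, $U$, and $W/U$ are conjugate to the decreasing rearrangements of $\alpha+\beta$, $\alpha$, and $\beta$. We show by induction on $\dim W$ that this property and~\eqref{eq:balanced} force a decomposition into pieces of the second kind. Discard the indices with $\alpha_a+\beta_a=0$.

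If every $\alpha_a$ is positive, a largest block of $U$ has the size of a largest block of $W$. Lemma~\ref{lem:split}, with $A=0$, splits it off. Likewise, if every $\beta_a$ is positive, Lemma~\ref{lem:split}, with $A'=W$, splits off a largest block of $W/U$.

Otherwise both $\alpha$ and $\beta$ have a zero entry. Then~\eqref{eq:balanced} shows that $\alpha_a$ and $\beta_a$ are both positive whenever $\alpha_a+\beta_a\geq2$. So the sizes of the largest blocks of $U$ and $W/U$ add up to the total size of the two largest blocks of $W$. Let $A$ be a complement to a largest block in $U$, and let $A'/U$ be a largest block in $W/U$. Lemma~\ref{lem:split}, with $j=2$, splits off a summand $V'\cong A'/A$ for which $U=(U\cap V')\oplus A$. Both $U\cap V'$ and $V'/(U\cap V')$ are cyclic.

In the three cases, passing to the complement subtracts one from the positive entries of $\alpha$, of $\beta$, or of both. Each of these operations preserves~\eqref{eq:balanced}, so the induction continues.
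\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:diagonal} proves the theorem for diagonalizable operators. For arbitrary $X$, take the standard family of the same type. Proposition~\ref{prop:generic} decomposes a general point of each top-dimensional component of $Y_{X_0}$. The pieces of the first kind are flat over $S$ by Lemma~\ref{lem:smoothpiece}. Those of the second kind have at most two Jordan blocks, and are flat over $S$ by Lemma~\ref{lem:flatpiece}. By Proposition~\ref{prop:slice}, $\YY\to S$ is flat at that point. Lemma~\ref{lem:specialize} now shows that $Y_X$ has the same dimension and cohomology class as for a diagonalizable operator of type $\lambda$.
\end{proof}

\end{document}
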